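\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rt}{right}

\newcommand{\vtx}[4]{%
\begin{tikzpicture}[scale=.55,baseline=0pt]
\draw (-1,0) node[left]{$#1$} -- (1,0) node[right]{$#3$};
\draw (0,1) node[above]{$#2$} -- (0,-1) node[below]{$#4$};
\end{tikzpicture}}

\begin{document}
\title{Iwahori-Spherical Functions and Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bump and Naprienko expresses the Iwahori-spherical functions on
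$\GL_r$ over a nonarchimedean local field as partition functions of solvable
colored bosonic models. We give a short elementary proof. When the defining
integral is divided according to the position of a pivot, one change of
variables shows that the pieces obey a recursion that can be read off from
the top row of the model. The identity is thus obtained without intertwining
integrals, Demazure-Lusztig operators, the Macdonald formula or the
Yang-Baxter equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bump and Naprienko~\cite{BN} showed that the colored bosonic models of
Borodin and Wheeler~\cite{BW} compute matrix coefficients of the unramified
principal series of $G=\GL_r(F)$, with $F$ a nonarchimedean local field.
Their theorem is the spherical counterpart of a result of Brubaker, Buciumas,
Bump and Gustafsson~\cite{BBBG} on Whittaker functions. In this paper we will
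deduce it from row and column operations on matrices.

To state it, let $\mathfrak{o}$ be the valuation ring of $F$, with maximal
ideal $\mathfrak{p}=(\varpi)$, valuation $v$ and residue cardinality $q$. Let
$K=\GL_r(\mathfrak{o})$, let $B\subset G$ be the upper triangular subgroup,
and let $J\subset K$ be the Iwahori subgroup, defined by requiring the
entries below the diagonal to lie in~$\mathfrak{p}$. We embed $W=S_r$ in $K$
by $we_i=e_{w(i)}$. Let $\Phi^+$ be the set of positive roots, so
$|\Phi^+|=r(r-1)/2$, and let $\rho$ be their half sum, so
$\rho_i=(r+1-2i)/2$. For $\lambda\in\mathbb{Z}^r$ write
$\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_r})$. We have
the standard decompositions (\cite{IM,Casselman})
\begin{equation}\label{eq:decomp}
G=\bigsqcup_{w\in W}BwJ,\qquad
G=\bigcup_{\lambda\in\mathbb{Z}^r}K\varpi^\lambda J .
\end{equation}
They are the only facts about the structure of $G$ that we will assume.

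Throughout, $[P]$ is $1$ if the statement $P$ is true and $0$ if it is false.
For $\mathbf{z}\in(\mathbb{C}^\times)^r$, the standard basis of $J$-fixed
vectors in the principal series representation with parameter $\mathbf{z}$ is
\begin{equation}\label{eq:phi}
\phi^{\mathbf{z}}_w(hu\kappa)=[u=w]\prod_{i=1}^r(q^{-\rho_i}z_i)^{v(h_{ii})},
\qquad h\in B,\ u\in W,\ \kappa\in J.
\end{equation}
The \textit{Iwahori-spherical functions} are the matrix coefficients
\begin{equation}\label{eq:sigma}
\sigma^{\mathbf{z}}_w(g)=\frac{1}{\operatorname{vol}(J)}
\int_K\phi^{\mathbf{z}}_w(kg)\,dk .
\end{equation}

\begin{theorem}[\cite{BN}, Theorem~6.9 and Corollary~6.10]
Every value $\sigma_w^{\mathbf{z}}(g)$, with $w\in W$ and $g\in G$, is the
partition function of an explicit solvable colored bosonic model.
\end{theorem}

The precise formula is Theorem~\ref{thm:main} below. It differs from the one
printed in~\cite{BN} by two small corrections, which are explained in
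Remark~\ref{rem:slips}.

The proof in~\cite{BN} evaluates each side separately in terms of
Demazure-Lusztig operators. For the model this is done with the Yang-Baxter
equation. For $\sigma_w^{\mathbf{z}}$ it uses a recursion of Ion~\cite{Ion}
and of Brubaker, Bump and Friedberg~\cite{BBF}, the latter derived from
Casselman's computation of intertwining integrals~\cite{Casselman}. The
initial term of the recursion then requires an analysis of the support of the
integrand, and its constant is found by summing over $W$ and comparing with
the Macdonald formula.

We will instead compare the two sides directly, keeping $w$ fixed and
varying~$g$. The proof consists of the following dictionary between the top
row of the model and the first column of a matrix $k\in K$.
\begin{itemize}
\item The first path to turn into the top row has color $c$. This corresponds
to the pivot in the first column of $k$ being $k_{c1}$.
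\item This path advances to the next column of its own color. This
corresponds to multiplying row $c$ of $k$ by $\varpi$ and dividing the first
column by~$\varpi$.
\item Once the path has passed all the others it leaves the grid, and a model
of rank $r-1$ remains. This corresponds to taking the Schur complement of the
pivot.
\end{itemize}
The two halves of the dictionary are Propositions~\ref{prop:Z}
and~\ref{prop:S}, and the formula follows from them by induction. Solvability
plays no part in this argument. It is a known property of the weights
(\cite{BW,BN}), and we include a short verification in
Section~\ref{sec:ybe} so that the whole theorem is proved here.

The closest precedent for a direct proof is Naprienko~\cite{Naprienko}, who,
extending McNamara~\cite{McNamara}, evaluated Iwahori Whittaker functions by
cutting the unipotent group into cells that match the states of a fermionic
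model. Parkinson, Ram and Schwer~\cite{PRS} described the intersections of
Iwahori and unipotent orbits, which underlie (\ref{eq:sigma}), by labeled
alcove walks. The idea that Boltzmann weights should arise from volumes comes
from these papers, although we will need neither their results nor coordinates
on the cells. Related work includes Van Peski~\cite{VanPeski}, on
Hall-Littlewood branching and corners of $p$-adic random matrices, and Guo
and Ram~\cite{GuoRam}, whose recursion for nonsymmetric Macdonald polynomials
also proceeds one box at a time.

\section{The colored bosonic models}\label{sec:models}

We recall the models of~\cite{BN} in their \textit{monochrome} form. The
colors are $1<2<\cdots<r$, our color $c$ being the color $\gamma_{r+1-c}$
of~\cite{BN}. The grid has $r$ rows, numbered from the top, and row $i$ has a
spectral parameter $x_i\in\mathbb{C}^\times$. The columns are grouped into
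\textit{blocks}, numbered $N,N-1,\dots,M$ from left to right. Block $j$
consists of $r$ columns $(j,1),\dots,(j,r)$, again from left to right, and we
say that column $(j,c)$ has color~$c$.

The spin of a horizontal edge is either a color or the symbol $+$, which
marks an empty edge. The spin of a vertical edge is an integer
$n\geqslant 0$, counting particles of the color of its column. The Boltzmann
weights depend on a parameter $t\neq 0,1$ and are given in
Figure~\ref{fig:weights}. The $r$ vertices in one row of a block, taken
together, make up a \textit{fused} vertex of~\cite{BN}. This grouping has no
effect on partition functions.

\begin{figure}[htb]
\[
\begin{array}{|c|c|c|c|}
\hline
\mathrm{A}(n)&\mathrm{B}(n)&\mathrm{C}(n)&\mathrm{D}(n)\\
\hline
\vtx{+}{n}{+}{n}&\vtx{d}{n}{d}{n}&\vtx{c}{n}{+}{n+1}&\vtx{+}{n+1}{c}{n}\\
\hline
1&\begin{array}{cl}1&\text{if }c<d\\x_i&\text{if }c=d\\
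t^n&\text{if }c>d\end{array}
&x_i(1-t)&\dfrac{1-t^{n+1}}{1-t}\\
\hline
\end{array}
\]
\caption{The weights in row $i$ and a column of color $c$ (the $R$-weights
of~\cite{BN}). Here $d$ is any color. No other vertices are allowed.}
\label{fig:weights}
\end{figure}

Fix an ordering $\mathbf{d}=(d_1,\dots,d_r)$ of the colors. Given
$\mu\in\mathbb{Z}^r$, choose $M$ and $N$ with
$M\leqslant\mu_c\leqslant N$ for all $c$. On the top boundary put spin $1$ in
the $r$ \textit{entry columns} $(\mu_c,c)$ and spin $0$ elsewhere. Put $0$ on
the bottom boundary, $+$ on the left boundary, and $d_i$ at the right end of
row~$i$. A \textit{state} is a choice of interior spins for which every
vertex is allowed, and we define
\[
Z(\mu)=Z(\mu,\mathbf{d};\mathbf{x},t)=(x_1\cdots x_r)^M
\sum_{\text{states}}\ \prod_{\text{vertices}}(\text{Boltzmann weight}).
\]

Every vertex conserves colors. So in a state each color $c$ forms a single
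path, which starts at the top of its entry column, moves down and to the
right, and turns only in columns of color~$c$. In particular the vertices
$\mathrm{C}(n)$ and $\mathrm{D}(n)$ occur only with $n=0$, where the
$P$-weights and $R$-weights of~\cite{BN} agree.

The value $Z(\mu)$ does not depend on $M$ or $N$. Indeed, a block added on
the left is empty. To the right of the last entry column the $r$ paths occupy
all $r$ rows and so cannot turn, whence a block added on the right
contributes $x_1\cdots x_r$.

We say that a color $b$ is to the \textit{right} or \textit{left} of $c$ if
this is true of their entry columns. Thus the set of colors to the right of
$c$ is
\[
\rt(\mu,c)=\{b\mid \mu_b<\mu_c,\text{ or }\mu_b=\mu_c\text{ and }b>c\}.
\]
Let $Z_c(\mu)$ be the contribution to $Z(\mu)$ of the states in which the
leftmost colored horizontal edge of the top row has color $c$. In such a
state the paths to the left of $c$ go straight down through the top row, and
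the path $c$ turns right as it enters. Clearly $Z(\mu)=\sum_cZ_c(\mu)$.

A hat will denote the data of rank $r-1$ obtained by deleting the top row and
the color $d_1$, and renumbering the other colors in order. So
$\widehat\mu$ is $\mu$ with the entry $\mu_{d_1}$ removed, and $\widehat Z$ is
formed with $(d_2,\dots,d_r)$ and $(x_2,\dots,x_r)$. In rank $0$ the partition
function is~$1$.

\begin{proposition}\label{prop:Z}
Let $c$ be a color, let $\mu'=\mu-e_c$, and let $m$ be the number of colors
$b>c$ with $\mu_b=\mu_c$. Then
\begin{equation}\label{eq:Zstep}
Z_c(\mu)=x_1t^m\Bigl(Z_c(\mu')+(1-t)\sum_{b\in\rt(\mu',c)}Z_b(\mu')\Bigr).
\end{equation}
If $\rt(\mu,c)$ is empty, then
\begin{equation}\label{eq:Zexit}
Z_c(\mu)=[c=d_1]\,x_1^{\mu_c}\,\widehat Z(\widehat\mu).
\end{equation}
\end{proposition}

\begin{proof}
Take $M<\mu_c$ and consider a state counted by $Z_c(\mu)$. The path $c$ must
follow the top row from column $(\mu_c,c)$ to column $(\mu_c-1,c)$. The
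columns in between are $(\mu_c,b)$ with $b>c$ and $(\mu_c-1,b)$ with $b<c$,
and their vertices in the top row contribute $t^m$. Erase this part of the
path, and let it enter from above in column $(\mu_c-1,c)$ instead, as in
Figure~\ref{fig:step}. The result is a state for $\mu'$ in which every
altered vertex has weight~$1$.

There are two cases. If the path continued to the right at $(\mu_c-1,c)$, the
old vertex there had weight $x_1$, and we obtain each state counted by
$Z_c(\mu')$ exactly once. If it turned down, the old vertex had weight
$x_1(1-t)$. We then obtain, exactly once, each state for $\mu'$ whose top row
has horizontal spins $+$ up to and including the edge just to the right of
$(\mu_c-1,c)$. These are the states counted by the $Z_b(\mu')$ with
$b\in\rt(\mu',c)$. This proves~(\ref{eq:Zstep}).

If $\rt(\mu,c)$ is empty, the path $c$ cannot turn down, since no other path
could then reach the right end of the top row. So $c=d_1$, the path crosses
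no other, and the top row has weight $x_1^{\mu_c-M}$. In the lower rows the
columns of color $c$ are empty and their vertices have weight~$1$. Deleting
these columns and the top row leaves an arbitrary state for $\widehat\mu$,
which proves~(\ref{eq:Zexit}).
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.8]
\foreach \s in {0,9}{
  \draw[gray] (\s,0)--(\s+6,0);
  \foreach \i in {1,...,5}{\draw[gray] (\s+\i,-1)--(\s+\i,1);}
  \draw[blue,line width=1.5pt] (\s+2,1)--(\s+2,-1);
  \node[above] at (\s+1,1) {$\scriptstyle(\mu_c,c)$};
  \node[above] at (\s+5,1) {$\scriptstyle(\mu_c-1,c)$};
  \draw[red,line width=1.5pt,dashed] (\s+5,0)--(\s+6,0);
  \draw[red,line width=1.5pt,dashed] (\s+5,0)--(\s+5,-1);
}
\draw[red,line width=1.5pt] (1,1)--(1,0)--(5,0);
\draw[red,line width=1.5pt] (14,1)--(14,0);
\node at (7.5,0) {$\longmapsto$};
\end{tikzpicture}
\caption{Moving the entry of the path $c$ (red) by one block. The dashed
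edges are its two possible continuations.}
\label{fig:step}
\end{figure}

\section{The spherical integral}\label{sec:integral}

Fix $w\in W$ and $\mathbf{z}\in(\mathbb{C}^\times)^r$. In this section
\[
t=q^{-1},\qquad x_i=z_i^{-1},\qquad d_i=w^{-1}(i).
\]
Let $dk$ be the additive Haar measure of total mass $1$ on
$\Mat_r(\mathfrak{o})$. Its restriction to $K$ is a Haar measure, for which
$\operatorname{vol}(J)=(1-t)^rt^{|\Phi^+|}$. We will work with the function
$f(g)=q^{(r-1)v(\det g)/2}\phi_w^{\mathbf{z}}(g^{-1})$. By (\ref{eq:phi}),
\begin{equation}\label{eq:f}
f(\kappa uh)=[u=w^{-1}]\prod_{i=1}^r(q^{r-i}x_i)^{v(h_{ii})},
\qquad \kappa\in J,\ u\in W,\ h\in B.
\end{equation}
Note that the columns of the matrix $w^{-1}$ are $e_{d_1},\dots,e_{d_r}$.

We index the rows of a matrix by colors. The first column of any $k\in K$
contains a unit. Given $\mu\in\mathbb{Z}^r$, we take as \textit{pivot} the
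unit in this column whose color is furthest to the right. Thus $K$ is the
disjoint union of the sets
\[
K_c(\mu)=\{k\in K\mid k_{c1}\in\mathfrak{o}^\times,\
k_{b1}\in\mathfrak{p}\text{ for all }b\in\rt(\mu,c)\}.
\]
Define
\[
S_c(\mu)=\int_{K_c(\mu)}f(\varpi^\mu k)\,dk,\qquad
S(\mu)=\sum_cS_c(\mu)=\int_Kf(\varpi^\mu k)\,dk .
\]
As before, $\widehat f$ and $\widehat S$ are formed with $(d_2,\dots,d_r)$
and $(x_2,\dots,x_r)$, and equal $1$ in rank~$0$.

\begin{lemma}\label{lem:ops}
Let $c$ be a color, and consider one of the following families of operations
on $k\in K$, indexed by $s\in\mathfrak{o}$, together with the indicated
entry~$\xi$.
\begin{enumerate}
\item[(a)] For a fixed color $a$ to the left of $c$, add $s$ times row $c$ to
row $a$. Let $\xi=k_{a1}$.
\item[(b)] For a fixed $j>1$, add $s$ times column $1$ to column $j$. Let
$\xi=k_{cj}$.
\end{enumerate}
These operations do not change $f(\varpi^\mu k)$. If they preserve an open
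set $X\subset K$ on which $k_{c1}$ is a unit, then imposing the condition
$\xi\in\mathfrak{p}$ multiplies $\int_Xf(\varpi^\mu k)\,dk$ by~$t$.
\end{lemma}

\begin{proof}
Operation (a) multiplies $\varpi^\mu k$ on the left by the elementary matrix
with entry $s\varpi^{\mu_a-\mu_c}$ in position $(a,c)$. This lies in $J$,
because either $\mu_a>\mu_c$, or $\mu_a=\mu_c$ and $a<c$. Operation (b)
multiplies on the right by a unipotent element of $B$. So $f$ is unchanged,
by~(\ref{eq:f}). The operations preserve $dk$ and replace $\xi$ by
$\xi+sk_{c1}$. Hence the $q$ residue classes of $\xi$ contribute equally to
the integral.
\end{proof}

\begin{proposition}\label{prop:S}
Let $c$ be a color, let $\mu'=\mu-e_c$, and let $l$ be the number of colors
to the left of $c$ for $\mu$. Then
\begin{equation}\label{eq:Sstep}
S_c(\mu)=x_1q^l\Bigl(S_c(\mu')+(1-t)\sum_{b\in\rt(\mu',c)}S_b(\mu')\Bigr).
\end{equation}
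If $\rt(\mu,c)$ is empty, then
\begin{equation}\label{eq:Sexit}
S_c(\mu)=[c=d_1]\,(1-t)\,(q^{r-1}x_1)^{\mu_c}\,\widehat S(\widehat\mu).
\end{equation}
\end{proposition}

\begin{proof}
Let $U=\{k\in K\mid k_{c1}\in\mathfrak{o}^\times\}$, and let
\[
Y=\{k\in U\mid k_{a1}\in\mathfrak{p}\text{ for all }a\neq c\},\qquad
Y'=\{k\in U\mid k_{cj}\in\mathfrak{p}\text{ for all }j\neq1\}.
\]
The map $k\mapsto k'=\varpi^{e_c}k\varpi^{-e_1}$ is a bijection from $Y$ to
$Y'$. It preserves the measure, since it multiplies $r-1$ entries by $\varpi$
and divides $r-1$ entries by $\varpi$. Moreover
$\varpi^\mu k=\varpi^{\mu'}k'\varpi^{e_1}$. Therefore
\begin{equation}\label{eq:key}
t^lS_c(\mu)=\int_Yf(\varpi^\mu k)\,dk
=q^{r-1}x_1\int_{Y'}f(\varpi^{\mu'}k)\,dk
=x_1\int_Uf(\varpi^{\mu'}k)\,dk .
\end{equation}
Here the first equality is Lemma~\ref{lem:ops}(a), applied $l$ times. The
second is the change of variables together with (\ref{eq:f}). The third is
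Lemma~\ref{lem:ops}(b), applied $r-1$ times.

Now $U$ is the disjoint union of $K_c(\mu')$ and the sets $U\cap K_b(\mu')$
with $b\in\rt(\mu',c)$. For such $b$ the color $c$ is to the left of $b$ for
$\mu'$. So by Lemma~\ref{lem:ops}(a), with pivot $k_{b1}$ and $\xi=k_{c1}$,
the integral over $U\cap K_b(\mu')$ is $(1-t)S_b(\mu')$. This
proves~(\ref{eq:Sstep}).

Suppose that $\rt(\mu,c)$ is empty. Then $K_c(\mu)=U$ and every other color
is to the left of $c$. So the operations of Lemma~\ref{lem:ops} can be used
to clear column $1$ and row $c$ of $k$, except for the pivot. What remains is
the Schur complement
\[
\widehat k=(k_{aj}-k_{a1}k_{c1}^{-1}k_{cj})_{a\neq c,\ j\neq1}.
\]
Factor $\varpi^{(\mu_a)_{a\neq c}}\,\widehat k
=\widehat\kappa\,\widehat u\,\widehat h$ in $\GL_{r-1}(F)$ as in (\ref{eq:f}).
Then $\varpi^\mu$ times the cleared matrix is $\kappa uh$, where $\kappa$,
$u$ and $h$ are obtained from these factors by inserting a row and a column
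whose only nonzero entries are, respectively, $\kappa_{cc}=1$, $u_{c1}=1$ and
$h_{11}=\varpi^{\mu_c}k_{c1}$. Hence
\[
f(\varpi^\mu k)=[c=d_1]\,(q^{r-1}x_1)^{\mu_c}\,
\widehat f(\varpi^{\widehat\mu}\,\widehat k).
\]
With row $c$ and column $1$ fixed, $\widehat k$ is a translate of the
remaining submatrix of $k$, and $k\in K$ exactly when
$\widehat k\in\GL_{r-1}(\mathfrak{o})$. So the integral of $\widehat f$ over
that submatrix is $\widehat S(\widehat\mu)$. The entries of row $c$ and
column $1$ range over a set of volume $1-t$, and (\ref{eq:Sexit}) follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda\in\mathbb{Z}^r$, and let $y\in W$ be any element for which
$y(\lambda)$ is antidominant, that is, weakly increasing. Then
\begin{equation}\label{eq:main}
\sigma_w^{\mathbf{z}}(\varpi^\lambda)
=q^{\langle\rho,y(\lambda)\rangle}\,q^{|\Phi^+|}\,
Z(-\lambda,\mathbf{d};\mathbf{z}^{-1},q^{-1}),\qquad d_i=w^{-1}(i).
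\end{equation}
\end{theorem}

\begin{proof}
Let $\eta(\mu)=\sum_{a<b}\min(\mu_a,\mu_b)$. We claim that
\begin{equation}\label{eq:claim}
S_c(\mu)=(1-t)^rq^{\eta(\mu)}Z_c(\mu),\qquad\text{and hence}\qquad
S(\mu)=(1-t)^rq^{\eta(\mu)}Z(\mu).
\end{equation}
The second equation is trivial when $r=0$. We use induction on $r$, and for
fixed $r$, on the distance from the entry column of $c$ to the rightmost
entry column.

If this distance is zero, compare (\ref{eq:Zexit}) and (\ref{eq:Sexit}). Both
vanish unless $c=d_1$. In that case
$\eta(\mu)=(r-1)\mu_c+\eta(\widehat\mu)$, and the claim follows from
rank~$r-1$.

If the distance is positive, compare (\ref{eq:Zstep}) and (\ref{eq:Sstep}).
Every term on their right-hand sides has a smaller distance. Also
$\eta(\mu)-\eta(\mu')$ is the number of $b\neq c$ with
$\mu_b\geqslant\mu_c$, which is $l+m$. Thus
$q^lq^{\eta(\mu')}=t^mq^{\eta(\mu)}$, and (\ref{eq:claim}) is proved.

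Now take $\mu=-\lambda$ and write $|\mu|=\sum\mu_c$. Replacing $k$ by
$k^{-1}$ in (\ref{eq:sigma}) gives
\[
\sigma_w^{\mathbf{z}}(\varpi^\lambda)
=\frac{q^{-(r-1)|\mu|/2}\,S(\mu)}{(1-t)^rt^{|\Phi^+|}}
=q^{\eta(\mu)-(r-1)|\mu|/2}\,q^{|\Phi^+|}\,Z(\mu).
\]
Finally,
$\eta(\mu)-\frac{r-1}{2}|\mu|=-\frac12\sum_{a<b}|\lambda_a-\lambda_b|
=\langle\rho,y(\lambda)\rangle$.
\end{proof}

Let us translate this into the notation of~\cite{BN}. In their system
$\mathfrak{S}_{\nu,\mathbf{c},\mathbf{d}}$, with $\nu$ dominant, the $i$-th
color of the flag $\mathbf{c}$ enters in block $\nu_i$, and the $i$-th color
of $\mathbf{d}$ leaves in row~$i$. If $\mathbf{c}_0$ is their standard flag
and $w_0$ is the longest element of $W$, then the $i$-th color of
$uw_0\mathbf{c}_0$ is $\gamma_{w_0u^{-1}(i)}$, which is our color
$u^{-1}(i)$. Since $y(\lambda)_i=\lambda_{y^{-1}(i)}$, equation
(\ref{eq:main}) reads
\begin{equation}\label{eq:BN}
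\sigma_w^{\mathbf{z}}(\varpi^\lambda)
=q^{\langle\rho,y(\lambda)\rangle}\,q^{|\Phi^+|}\,
Z\bigl(\mathfrak{S}_{-y(\lambda),\,yw_0\mathbf{c}_0,\,ww_0\mathbf{c}_0}
(\mathbf{z}^{-1};q^{-1})\bigr).
\end{equation}

\begin{remark}\label{rem:slips}
Equation (\ref{eq:BN}) is Theorem~6.9 of~\cite{BN} with two slips corrected.
First, the two flags are printed there in the opposite order. At $\lambda=0$
that would give the value $1$ for all $w$, whereas
$\sigma_w^{\mathbf{z}}(1)=[JwJ:J]=q^{\ell(w)}$. The order in (\ref{eq:BN}) is
the one supplied by their Theorem~4.6. Second, the first factor is printed as
$q^{-\langle\rho,\lambda\rangle}$, which is correct only for dominant
$\lambda$. For antidominant $\lambda$ and $w=y=1$, equation (\ref{eq:BN})
gives $q^{\langle\rho,\lambda\rangle}\mathbf{z}^\lambda$, in agreement with
their Theorem~6.4.
\end{remark}

\section{Solvability}\label{sec:ybe}

A model is \textit{solvable} if its weights satisfy the Yang-Baxter equation.
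For the present weights this is due to Borodin and Wheeler~\cite{BW}. The
verification below uses the device of~\cite{BBBG,BN}, an R-matrix that
changes as it passes each monochrome column. We shorten the checking of cases
by writing the R-matrix in terms of a constant one, as in Jimbo~\cite{Jimbo}.

Fix a color $c$. For left spin $a$ and right spin $b$, regard the weights of
Figure~\ref{fig:weights} as a matrix whose rows and columns are indexed by
the top and bottom spins. This matrix is $x_i^{[a=c]}V_{ab}$, where the
nonzero $V_{ab}$ are
\[
V_{++}=V_{cc}=1,\qquad V_{c+}=\mathsf{C},\qquad V_{+c}=\mathsf{D},\qquad
V_{dd}=\begin{cases}\mathsf{Q}&\text{if }d<c,\\1&\text{if }d>c.\end{cases}
\]
Here $d$ is a color, and the nonzero entries of $\mathsf{C}$, $\mathsf{D}$
and $\mathsf{Q}$ are $\mathsf{C}_{n,n+1}=1-t$,
$\mathsf{D}_{n+1,n}=(1-t^{n+1})/(1-t)$ and $\mathsf{Q}_{n,n}=t^n$. Thus
\begin{equation}\label{eq:boson}
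\mathsf{CQ}=t\,\mathsf{QC},\qquad \mathsf{QD}=t\,\mathsf{DQ},\qquad
\mathsf{CD}=1-t+t\,\mathsf{DC}.
\end{equation}
Two vertices of color $c$, with $x_1$ above $x_2$, give the matrix
$L_c(x_1,x_2)=\Delta(x_1,x_2)\mathbf{V}$ indexed by pairs of horizontal
spins. Here $\mathbf{V}_{aa',bb'}=V_{ab}V_{a'b'}$, and $\Delta(x_1,x_2)$ is
diagonal with entries $x_1^{[a=c]}x_2^{[a'=c]}$. Two fused vertices give
$L=L_1\cdots L_r$, where the factors act on different vertical edges.

For a total order $\prec$ on $\{+,1,\dots,r\}$, let $T_\prec$ be the matrix
with entries
\[
T_{aa,aa}=1,\qquad T_{ab,ab}=(1-t)[a\succ b],\qquad T_{ab,ba}=t^{[a>b]}
\qquad(a\neq b)
\]
and zeros elsewhere. In the last formula $>$ always refers to the order
$+<1<\cdots<r$. Put $R_\prec=(x_1-x_2)T_\prec+(1-t)x_2$. Let $R_c$ and $T_c$
belong to the first of the following two increasing lists, and $R_c'$ and
$T_c'$ to the second:
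\[
(c,c+1,\dots,r,1,\dots,c-1,+),\qquad (c+1,\dots,r,1,\dots,c-1,+,c).
\]
We read the subscript modulo $r$. The matrix $R=R_1=R_{r+1}$ is the R-matrix
of~\cite{BN}.

\begin{proposition}[\cite{BW,BN}]\label{prop:ybe}
We have $R\,L(x_1,x_2)=L(x_2,x_1)\,R$.
\end{proposition}

\begin{proof}
It suffices to show that $R_cL_c(x_1,x_2)=L_c(x_2,x_1)R_{c+1}$. This follows
from
\[
R_c\,\Delta(x_1,x_2)=\Delta(x_2,x_1)R_c',\qquad
T_c'\mathbf{V}=\mathbf{V}T_{c+1}.
\]
In the first identity only the diagonal entries indexed by $cb$ and $bc$ with
$b\neq c$ need attention, and they equal $(1-t)x_1x_2$ on both sides.

For the second, call a spin other than $+$ and $c$ a \textit{spectator}. All
three matrices preserve the multiset of spectators in a pair. If there are
two spectators $d$ and $e$, then $T_c'$ and $T_{c+1}$ agree, and $\mathbf{V}$
is $V_{dd}V_{ee}$ times the identity.

If there is one spectator $d$, let $a,b\in\{+,c\}$. Since $d$ precedes $+$
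and $c$ in both orders, the entries $(ad,bd)$ agree on the two sides, as do
the entries $(da,db)$. The entries $(ad,db)$ and $(da,bd)$ each require
$t^{[a>d]}V_{dd}V_{ab}=t^{[b>d]}V_{ab}V_{dd}$. This is trivial if $d>c$ or
$a=b$, and otherwise is one of the first two relations in~(\ref{eq:boson}).

If there is no spectator, then in the basis $++$, $+c$, $c+$, $cc$ we have
\[
T_c'=\begin{pmatrix}1&&&\\&0&1&\\&t&1-t&\\&&&1\end{pmatrix},\quad
\mathbf{V}=\begin{pmatrix}
1&\mathsf{D}&\mathsf{D}&\mathsf{D}^2\\
\mathsf{C}&1&\mathsf{DC}&\mathsf{D}\\
\mathsf{C}&\mathsf{CD}&1&\mathsf{D}\\
\mathsf{C}^2&\mathsf{C}&\mathsf{C}&1\end{pmatrix},\quad
T_{c+1}=\begin{pmatrix}1&&&\\&1-t&1&\\&t&0&\\&&&1\end{pmatrix},
\]
and the identity reduces to the third relation in~(\ref{eq:boson}).
\end{proof}

\begin{corollary}
For all $w\in W$, $g\in G$ and $\mathbf{z}\in(\mathbb{C}^\times)^r$, the
value $\sigma_w^{\mathbf{z}}(g)$ is the partition function of a solvable
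lattice model.
\end{corollary}

\begin{proof}
The function $\sigma_w^{\mathbf{z}}$ is left $K$-invariant and right
$J$-invariant, so by (\ref{eq:decomp}) we may assume that $g=\varpi^\lambda$.
Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:ybe}. The power of
$q$ in (\ref{eq:main}) and the factor $(x_1\cdots x_r)^M$ may be absorbed into
the weights of one fused vertex, since the Yang-Baxter equation is linear in
the weights of each vertex.
\end{proof}

\end{document}
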